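# Angular momentum Josephson effect without leakage or without damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two lowest levels of a trapped spin-orbit coupled Bose gas form a Josephson junction in angular momentum. Its two-mode description requires a weak field and does not determine how long the oscillation lasts. For spin-independent repulsion, we give one protocol that removes each limitation. A Zeeman field matched to the spin texture makes the two-mode dynamics an exact solution of the Gross-Pitaevskii equation, for any interaction strength, field strength and modulation. A weak uniform field along a symmetry axis produces an oscillation that never decays: its leakage, loss of contrast and frequency shift are of second order in the field at all times. Both protocols are also controlled in the full $N$-body problem with finite-range forces. The oscillation survives thermalization at temperatures far above the gap, with a linewidth that vanishes at large $N$ in most angular momentum sectors.

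---

The Josephson effect [1] turns the relative phase of two condensates into a measurable current. In ultracold atoms it was predicted for double wells [2] and has been observed between spatially separated clouds [3], hyperfine states [4] and momentum states [5]. These junctions are natural elements of atom interferometers [6]. Their usefulness depends on how fast the atoms can be transferred and how long the oscillation lives. Both are limited by the modes left out of the two-mode model, which take atoms and energy from the junction [7].

Zhuang, Huang, Guo and Gong [8] proposed to isolate the junction by building it from the lowest Kramers doublet of a trap with spin-orbit coupling (SOC). A related flipping of vortex solitons was found in Ref. [9]. The simulations of Ref. [8] follow the two-mode dynamics for Zeeman fields up to about $0.3$ times the trap frequency, and the driven solution given there is derived for small amplitudes. Damping was argued to be suppressed by the gap, but a gap does not forbid processes of high order. The strongest rigorous results that we know concern weakly nonlinear double wells in mean-field theory. There the leakage stays small forever [10], while the oscillation itself is controlled for exponentially long but finite times in one dimension [11].

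In this work we first make the dynamics of the planar Rashba junction exact at any speed by shaping the field (Result 1). We then show that a conservation law extends the lifetime to infinity in a uniform field, both in mean-field theory (Result 2) and for $N$ atoms (Result 3). Finally we bound the linewidth after thermalization (Result 4). None of the proofs truncates the mode space or expands in the interaction.

We set the mass, $\hbar$ and $k_B$ to one and consider

$$H_0=\frac{\mathbf p^2}{2}+\frac{\omega^2\mathbf r^2}{2}+H_{\rm so},\qquad H_{\rm so}=\begin{cases}\alpha(p_x\sigma_y-p_y\sigma_x)&\text{planar},\\ \alpha\,\boldsymbol\sigma\cdot\mathbf p&\text{Weyl}.\end{cases}\tag{1}$$

The planar trap is that of Ref. [8], and the Weyl trap is its three-dimensional counterpart [12,13]. In a Zeeman field $\mathbf B(\mathbf r,t)$, the Gross-Pitaevskii equation (GPE) for the normalized spinor is

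$$i\partial_t\psi=\big(H_0+\mathbf B\cdot\boldsymbol\sigma+w*|\psi|^2\big)\psi ,\tag{2}$$

where $w$ is $N$ times the pair potential. We allow a contact interaction $w=G\delta(\mathbf r)$ with $G\ge0$, or a smooth radial $w$ with nonnegative Fourier transform, such as a Gaussian. Spin-dependent forces are treated in remark (I).

The two condensates are defined self-consistently. Minimize the zero-field energy over spinors $(f_1,f_2e^{i\theta})^T$ in the plane, or $(f_1+if_2\,\boldsymbol\sigma\cdot\hat{\mathbf r})(1,0)^T$ in three dimensions, with real radial $f_{1,2}$. The trap makes the problem compact, so a minimizer $\varphi_1$ exists for every $\alpha$ and $w$. Its density $n$ is radial, and the mean-field Hamiltonian maps the trial class into itself. Hence, for some $\mu$,

$$A\varphi_1=0,\qquad A=H_0+w*n-\mu .$$

The time-reversed state $\varphi_2$ has the same density and also obeys $A\varphi_2=0$. The two states carry angular momenta $\pm1/2$ along $z$.

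Write $f_1=\sqrt n\cos\chi$ and $f_2=\sqrt n\sin\chi$, and arrange the two spinors as columns of a matrix. Then

$$\Phi=(\varphi_1,\varphi_2)=\sqrt n\,U(\mathbf r),\tag{3}$$

with the unitary texture $U=e^{-i\chi\boldsymbol\sigma\cdot\hat{\boldsymbol\theta}}$ (planar) or $U=e^{i\chi\boldsymbol\sigma\cdot\hat{\mathbf r}}$ (Weyl). Every normalized superposition $\Phi c$, with $c\in\mathbb C^2$, therefore has density $n$. This degeneracy was noted in Ref. [14], and the quaternionic form (3) appears in Ref. [13]. Let $P$ project on the doublet and let $Q=1-P$. For any scalar function $V(\mathbf r)$, Eq. (3) gives

$$PVP=\Big(\int Vn\Big)P .\tag{4}$$

A uniform field tilts the local spin away from this texture and so drives atoms out of the doublet. A field that follows the texture does not.

**Result 1.** *For any real $\mathbf h(t)$, apply the field*

$$\mathbf B\cdot\boldsymbol\sigma=U(\mathbf r)\,[\mathbf h(t)\cdot\boldsymbol\sigma]\,U^\dagger(\mathbf r),\tag{5}$$

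*whose magnitude is $|\mathbf h(t)|$ everywhere. For every $\alpha$, $w$ and normalized $c(0)$, Eq. (2) has the exact solution*

$$\psi=e^{-i\mu t}\Phi\,c(t),\qquad i\dot c=\mathbf h(t)\cdot\boldsymbol\sigma\,c .\tag{6}$$

Indeed, $|\Phi c|^2=n$ at all times, so the nonlinear term stays equal to $w*n$. Moreover $A\Phi=0$ and $(\mathbf B\cdot\boldsymbol\sigma)\Phi=\Phi\,(\mathbf h\cdot\boldsymbol\sigma)$. Substitution in Eq. (2) gives Eq. (6).

For $\mathbf h=h(t)\hat{\mathbf x}$ and all atoms initially in $\varphi_1$, the imbalance $z=|c_1|^2-|c_2|^2$ is

$$z(t)=\cos\Big[2\int_0^t h(t')\,dt'\Big].\tag{7}$$

This holds at full amplitude and with zero leakage. A static field gives the period $\pi/h$, which can be arbitrarily short. For $h(t)=h\cos\omega_2t$ with $h>0$, the mean imbalance is the Bessel function $J_0(2h/\omega_2)$. The imbalance stays positive, so the junction is self-trapped, exactly when $\omega_2>4h/\pi$.

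For weak planar SOC, $\chi\simeq\alpha r$ and $\mathbf B\simeq h(\hat{\mathbf x}-2\alpha x\,\hat{\mathbf z})$, a uniform field plus a gradient. The construction is in the spirit of transitionless driving [15], and exact control of a single spin-orbit qubit in one dimension is known [16]. Here a single local profile works for all initial states of an interacting doublet.

We next ask how long an oscillation lasts in a uniform field $\mathbf B=h\mathbf e$. We take $\mathbf e=\hat{\mathbf x}$ in the Weyl trap and $\mathbf e=\hat{\mathbf z}$ in the planar trap. In both cases $j=\mathbf e\cdot(\mathbf r\times\mathbf p+\boldsymbol\sigma/2)$ is conserved. Let $\varphi_\pm$ be the doublet states with $j=\pm1/2$, and define

$$c_\pm=\langle\varphi_\pm|\psi\rangle,\qquad a=2c_+^*c_- .$$

The meaning of $a$ depends on the geometry.

- In the Weyl trap, $\varphi_\pm=(\varphi_1\pm\varphi_2)/\sqrt2$. Then $z={\rm Re}\,a$ is the imbalance between the two angular momentum condensates, driven by the same uniform quench as in Ref. [8].
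- In the planar trap, $\varphi_\pm=\varphi_{1,2}$ and $\arg a$ is their ac Josephson phase. An instantaneous $\pi/2$ pulse of the field (5) converts ${\rm Re}\,a$ into their imbalance.

We now assume that the doublet is the lowest level of $A$ and that no third state is degenerate with it. This holds for any $w$ when the SOC is weak enough, and for weak $w$ whenever it holds for the bare trap [17]. There are then largest numbers $\Delta>0$ and $\Gamma>0$ such that

$$A\ge\Delta Q,\qquad A\ge\Gamma\,(1+2|j|)\,Q .\tag{8}$$

Here $\Delta$ is the gap and $\Gamma$ plays the role of a Landau critical field.

Write $\sigma_e=\mathbf e\cdot\boldsymbol\sigma$. Rotation and time-reversal symmetry give $P\sigma_eP=2q\,jP$, where $q=\langle\varphi_+|\sigma_e|\varphi_+\rangle$ tends to one for weak SOC. Define

$$\Omega=2qh,\qquad s=\sqrt{1-q^2},\qquad \epsilon=|h|/\Gamma,\qquad D=\sigma_e-2qj .$$

Then $PDP=0$. Since $\sigma_e^2=1$, we also have $\|QDP\|=\|Q\sigma_eP\|=s$. We measure the interaction by $\nu=w(0)$ for smooth $w$ and by $\nu=G\max n$ for contact forces.

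With $\delta n=|\psi|^2-n$, introduce the two nonnegative energies

$$X=\langle\psi|A|\psi\rangle,\qquad R=\tfrac12\int\delta n\,(w*\delta n).$$

**Result 2.** *Let $\epsilon<1$. Let $K\ge0$ be an upper bound on the initial value of $X+R+h\langle D\rangle$, and put*

$$Y=\frac{2K}{1-\epsilon}+Y_0,\qquad Y_0=\frac{4h^2s^2}{(1-\epsilon)^2\Delta}.\tag{9}$$

*Then the solution of Eq. (2) obeys, for all times,*

$$\|Q\psi\|^2\le\frac Y\Delta,\qquad |a|\ge1-\frac Y\Gamma-2|\langle j\rangle|,\qquad |\dot a-i\Omega a|\le\Big(1+\sqrt{\nu/\Delta}\Big)Y .\tag{10}$$

Consider the Weyl trap with all atoms initially in $\varphi_1$. Then $K=\langle j\rangle=0$ and $Y=Y_0=O(h^2)$, so that

$$z(t)=|a(t)|\cos\Theta(t),\qquad |a|=1-O(h^2),\qquad \dot\Theta=\Omega+O(h^2),$$

uniformly in $t$. For $q\ne0$ and a weak field, the condensate swings almost completely between the two angular momenta in every period, forever. As an illustration, $q=0.9$, $\Gamma=\Delta/4$, $\nu=\Delta$ and $h=\Delta/20$ give a leakage below $0.3\%$, a contrast above $98.8\%$ and a frequency within $7\%$ of $\Omega$. Taking $K>0$ shows that the motion is stable against all perturbations of small energy.

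To prove Eq. (10), expand the interaction energy about $n$. The total energy equals $X+R+h\langle\sigma_e\rangle$ plus a constant. Subtracting the conserved quantity $\Omega\langle j\rangle$ shows that

$$X+R+h\langle D\rangle\quad\text{is conserved.}\tag{11}$$

This subtraction is the key step. It removes the energy stored in the Josephson oscillation, which is of first order in $h$ and would otherwise be available to the excitations.

By Eq. (8), $\pm QDQ\le(1+2|j|)Q\le A/\Gamma$. Hence $|h\langle D\rangle|\le\epsilon X+2|h|s\sqrt{X/\Delta}$ in any normalized state. The inequality of arithmetic and geometric means turns this into

$$\pm hD\le\frac{1+\epsilon}{2}A+\frac{1-\epsilon}{2}Y_0 .\tag{12}$$

Equations (11) and (12) give

$$X+2R\le Y\quad\text{for all }t,\tag{13}$$

and the leakage bound follows from Eq. (8).

For the contrast, use $|c_+|^2+|c_-|^2=1-\langle Q\rangle$ and $|c_+|^2-|c_-|^2=2\langle j\rangle-2\langle jQ\rangle$. These give

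$$|a|\ge2\min_\pm|c_\pm|^2\ge1-\langle(1+2|j|)Q\rangle-2|\langle j\rangle| ,\tag{14}$$

and the middle term is at most $X/\Gamma$.

For the frequency, put $\delta V=w*\delta n$ and project Eq. (2) on the doublet. By Eq. (4),

$$i\dot c_\pm=\Big(\mu+\int n\,\delta V\pm qh\Big)c_\pm+\langle\varphi_\pm|(h\sigma_e+\delta V)Q\psi\rangle .$$

The real term common to both equations drops out of $\dot a$. Also $\|P\delta V\|^2=\int n\,\delta V^2\le2\nu R$. This last inequality is immediate for contact forces. For smooth $w$ it follows from the Cauchy-Schwarz inequality $\delta V(\mathbf r)^2\le2w(0)R$. Therefore

$$|\dot a-i\Omega a|\le2\big(|h|s+\sqrt{2\nu R}\big)\sqrt{X/\Delta}\le Y+\sqrt{\nu/\Delta}\,(X+2R),$$

where we used $Y\ge4h^2s^2/\Delta$. With Eq. (13), this completes the proof.

The GPE omits quantum fluctuations and collisions with thermal atoms. We therefore turn to the $N$-boson Hamiltonian

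$$H=\sum_i(H_0+\mathbf B\cdot\boldsymbol\sigma)_i+\frac1N\sum_{i<l}w(\mathbf r_i-\mathbf r_l),\tag{15}$$

with smooth $w(\mathbf r)=\int d\lambda(\mathbf k)\,e^{i\mathbf k\cdot\mathbf r}$. The measure $\lambda$ is nonnegative and has total weight $\nu$. Denote the sums of $A$, $D$, $Q$ and $j$ over all atoms by $\mathcal A$, $\mathcal D$, $N_Q$ and $J$. Below, $C$ stands for numerical constants independent of all parameters.

As in Ref. [18], we complete the square in the interaction. Let

$$b_{\mathbf k}=e^{i\mathbf k\cdot\mathbf r}-\int n\,e^{i\mathbf k\cdot\mathbf r},\qquad \rho_{\mathbf k}=\sum_i(b_{\mathbf k})_i .$$

Up to a constant,

$$H=\mathcal A+\mathcal R+\sum_i(\mathbf B\cdot\boldsymbol\sigma)_i,\qquad \mathcal R=\frac1{2N}\int d\lambda\,\rho_{\mathbf k}^\dagger\rho_{\mathbf k}\ge0 .\tag{16}$$

Equation (4) says that $Pb_{\mathbf k}P=0$. In particular, $\langle\mathcal R\rangle\le\nu/2$ if all atoms are in the doublet.

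We need one estimate. Put $\|\Psi\|_Q^2=\langle\Psi|N_Q+1|\Psi\rangle/N$. If a one-body operator $o$ satisfies $PoP=0$, then

$$\Big\|\sum_io_i\Psi\Big\|\le2N\|o\|\,\|\Psi\|_Q .\tag{17}$$

To see this, split $o=oQ+\beta$ with $\beta=QoP$. Bose symmetry bounds the first part by $N\|o\|\|Q_1\Psi\|=\|o\|\sqrt{N\langle N_Q\rangle}$. The same bound holds for $\mathcal B^\dagger$, where $\mathcal B=\sum_i\beta_i$, because $\beta^\dagger=\beta^\dagger Q$. Finally, $\mathcal B^\dagger\mathcal B\le\mathcal B\mathcal B^\dagger+N\|o\|^2$, which proves Eq. (17).

Now let $u=PuP$ with $\|u\|\le1$. The commutator $[b_{\mathbf k},u]$ only connects $P$ with $Q$ and has norm at most one, while $\|b_{\mathbf k}\|\le2$. Expand the commutator with $\rho_{\mathbf k}^\dagger\rho_{\mathbf k}$ into its two terms and apply Eq. (17) to each factor. This gives

$$\Big|\langle\Psi'|\big[\mathcal R,\textstyle\sum_iu_i\big]|\Psi\rangle\Big|\le8\nu N\,\|\Psi'\|_Q\|\Psi\|_Q .\tag{18}$$

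This estimate extends Result 1 to $N$ atoms by a counting argument of the type used in Ref. [19]. The field (5) and $A$ both commute with $P$. Equation (18) with $u=P$ then gives $d\langle N_Q\rangle/dt\le8\nu\langle N_Q+1\rangle$. If all atoms start in the doublet,

$$\langle N_Q(t)\rangle\le e^{8\nu t}-1 .\tag{19}$$

The *number* of leaked atoms is thus bounded independently of $N$ and of the drive, and it vanishes for fast pulses. Taking $u$ to be a Pauli matrix of the doublet and integrating Eq. (18) shows that the Bloch vector per atom deviates from the rotation (6) by at most $(e^{8\nu t}-1)/N$. No gap is needed for these two bounds.

For the uniform field, the conserved quantity (11) and the amplitude $a$ become

$$\mathcal K=\mathcal A+\mathcal R+h\mathcal D=H-\Omega J+\text{const},\qquad \hat a=\frac2N\sum_i\big(|\varphi_+\rangle\langle\varphi_-|\big)_i .$$

At finite $N$, different runs can lose their common phase, so $\langle\hat a\rangle$ may dephase even though each run keeps oscillating. We therefore study the correlation function

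$$g_t(\tau)=\langle\hat a^\dagger(t+\tau)\,\hat a(t)\rangle .$$

**Result 3.** *Let $\epsilon\le1/2$. Take any pure or mixed state, and any $K\ge\nu/N$ with $\langle\mathcal K\rangle\le NK$. Define $Y$ by Eq. (9) and put $\delta=Y/\Delta+1/N$. Then, for all $t$ and $\tau$,*

$$\frac{\langle N_Q(t)\rangle}{N}\le\frac Y\Delta,\qquad \sqrt{g_t(0)}\ge1-\frac Y\Gamma-\frac{2\langle|J|\rangle}{N},\tag{20}$$

$$\big|g_t(\tau)-e^{-i\Omega\tau}g_t(0)\big|\le\gamma|\tau|,\qquad \gamma=C\big(|h|s\sqrt\delta+\nu\delta\big).\tag{21}$$

For the Weyl quench from $\varphi_1$ we may take $K=\nu/N$, and $\langle|J|\rangle\le\sqrt N/2$. At large $N$ the contrast is then $1-O(h^2)$ and $\gamma=O(h^2)$, however late the observation begins.

For the proof we may assume a pure state $\Psi$, after purification if necessary. Summing Eq. (12) over the atoms gives

$$\mathcal A+2\mathcal R\le\frac{2\mathcal K}{1-\epsilon}+NY_0,\qquad \mathcal K\le2\mathcal A+\mathcal R+NY_0 .\tag{22}$$

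Hence $\langle\mathcal A+2\mathcal R\rangle\le NY$ and $\|\Psi(t)\|_Q^2\le\delta$ at all times. In terms of the occupations $N_\pm$ of $\varphi_\pm$, both $\hat a^\dagger\hat a$ and $\hat a\hat a^\dagger$ are at least $[2\min(N_+,N_-)/N]^2$. The argument of Eq. (14), applied to these commuting occupation numbers, and Jensen's inequality then give Eq. (20).

Next, $\hat a$ commutes with $\mathcal A$ and raises $J$ by one. Thus

$$[H,\hat a]=\Omega\hat a+F,\qquad F=[h\mathcal D+\mathcal R,\hat a].$$

The commutator $[D,|\varphi_+\rangle\langle\varphi_-|]$ only connects $P$ with $Q$ and has norm at most $s$. Equations (17) and (18) give

$$|\langle\Psi'|F|\Psi\rangle|\le\big(4|h|s\,\|\Psi'\|+16\nu\,\|\Psi'\|_Q\big)\|\Psi\|_Q .\tag{23}$$

Choose $\Psi'(\tau)=e^{-iH\tau}\hat a\Psi(t)$. Then

$$|\partial_\tau g_t+i\Omega g_t|=|\langle\Psi'(\tau)|F|\Psi(t+\tau)\rangle| ,$$

and it remains to bound $\|\Psi'(\tau)\|_Q$. We have $\|\hat a\|\le2$ and $\|[\rho_{\mathbf k},\hat a]\|\le2$. At $\tau=0$, the expectations of $\mathcal A$ and $\mathcal R$ in $\Psi'$ are therefore at most $4\langle\mathcal A\rangle$ and $8\langle\mathcal R\rangle+4\nu/N$. The second inequality in Eq. (22) gives $\langle\Psi'|\mathcal K|\Psi'\rangle\le14NY$. This quantity is conserved, so the first inequality gives $\|\Psi'(\tau)\|_Q^2\le C\delta$ for every $\tau$. Inserting this in Eq. (23) and integrating proves Eq. (21).

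A much sharper statement holds if the gas has thermalized. Since $J$ is conserved, the relevant state is the Gibbs state at temperature $T$ within a sector $J=m$. We denote its averages by $\langle\cdot\rangle_m$.

**Result 4.** *Let $\epsilon\le1/2$. Take $L+1$ consecutive sectors with $|m|\le N/8$. Suppose that $\langle\mathcal K\rangle_m\le NK$ in each, where $K\ge\nu/N$ and $Y\le\Gamma/4$. Then $\langle\hat a^\dagger\hat a\rangle_m\ge1/4$. For the first $L$ sectors there are frequencies $\Omega_m$ and widths $\eta_m$ such that*

$$\left|\frac{\langle\hat a^\dagger(\tau)\hat a\rangle_m}{\langle\hat a^\dagger\hat a\rangle_m}-e^{-i\Omega_m\tau}\right|\le\eta_m|\tau|,\qquad|\Omega_m-\Omega|\le C\gamma+\eta_m,\tag{24}$$

$$\frac1L\sum_m\eta_m\le\zeta+\sqrt{2T\zeta},\qquad\zeta=\frac{C(|h|+\nu)}{L}.\tag{25}$$

For a weak field and large $N$, the hypothesis holds up to temperatures of order $\omega N^{1/3}$ in the plane and $\omega N^{1/4}$ in three dimensions [20]. These are far above the gap. With $L\simeq N/4$, the linewidth in most sectors is $O(1/N+\sqrt{T/N})$. The bound also tends to zero at fixed $T$ for $L\sim\sqrt N$, which is the spread of $J$ after the quench.

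The proof combines a double commutator estimate, familiar from symmetry-breaking ground states [21], with detailed balance, used in a related way in Ref. [22]. The bound $1/4$ follows from Eq. (20), and it also holds for $\langle\hat a\hat a^\dagger\rangle_m$.

Write the normalized correlation function in Eq. (24) as $\int e^{-ix\tau}p_m(dx)$. The probability measure $p_m$ is the distribution of energy differences $x$ for transitions $m\to m+1$. By detailed balance, the reverse transitions out of sector $m+1$ have the distribution $p'_m\propto e^{-x/T}p_m$. The means of $p_m$ and $p'_m$ are $\omega_m^+$ and $\omega_{m+1}^-$, where

$$\omega_m^+=\Omega+\frac{\langle\hat a^\dagger F\rangle_m}{\langle\hat a^\dagger\hat a\rangle_m},\qquad \omega_m^-=\Omega+\frac{\langle F\hat a^\dagger\rangle_m}{\langle\hat a\hat a^\dagger\rangle_m}.$$

Since $\hat a$ commutes with $N_Q$, Eq. (23) gives $|\omega_m^\pm-\Omega|\le C\gamma\le C(|h|+\nu)$.

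The operator $\mathcal R$ consists of $N^2$ terms of norm at most $2\nu/N$, each acting on at most two atoms. Commutators with $\hat a$ or $\hat a^\dagger$ do not enlarge these supports. Together with the one-body term in $F$, this gives

$$\|F\|\le C(|h|+\nu),\qquad \|[\hat a^\dagger,F]\|\le C(|h|+\nu)/N,\qquad \|[\hat a^\dagger,\hat a]\|\le4/N .$$

It follows that $|\omega_m^+-\omega_m^-|\le C(|h|+\nu)/N$. Put $\zeta_m=\omega_m^+-\omega_{m+1}^-$, and let $m_0$ be the first sector. The sum over $m$ telescopes:

$$\sum_m\zeta_m=\sum_m(\omega_m^+-\omega_m^-)+\omega_{m_0}^--\omega_{m_0+L}^-\le C(|h|+\nu).\tag{26}$$

On the other hand, $\zeta_m=\iint(x-x')\,p_m(dx)\,p'_m(dx')$. Symmetrizing in $x$ and $x'$ and using detailed balance, we obtain

$$\zeta_m=\iint(x-x')\tanh\frac{x-x'}{2T}\;p_m(dx)\,p'_m(dx')\ge0 .\tag{27}$$

Choose $\Omega_m$ to be a value of $x'$ at which the integral over $x$ is at most $\zeta_m$. Define $\eta_m=\int|x-\Omega_m|\,p_m(dx)$. Both inequalities in Eq. (24) follow at once.

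Since $y\tanh(y/2T)\ge y^2/(2T+|y|)$, the Cauchy-Schwarz inequality gives $\eta_m^2\le\zeta_m(2T+\eta_m)$. Thus $\eta_m\le\zeta_m+\sqrt{2T\zeta_m}$. Averaging over $m$ with Eq. (26) and using the concavity of the square root proves Eq. (25).

We add three comments on the scope of these results.

(I) Unequal scattering lengths add a term $G_s(\psi^\dagger\sigma_z\psi)\sigma_z\psi$ to the contact GPE. The solution (6) remains exact if we also apply the field $-G_s(\psi^\dagger\sigma_z\psi)\hat{\mathbf z}$, evaluated in advance on that solution. This correction depends on the chosen trajectory. Results 3 and 4 tolerate any additional interaction $W=N^{-1}\sum_{i<l}w'_{il}$ that conserves $J$ and has $\|w'_{il}\|\le\nu'$. This includes finite-range $\sigma_z\sigma_z$ forces in the planar trap. Indeed, $\|W\|\le N\nu'/2$, $\|[W,\hat a]\|\le C\nu'$ and $\|[\hat a^\dagger,[W,\hat a]]\|\le C\nu'/N$. The proofs then hold with $K\to K+\nu'$, $\gamma\to\gamma+C\nu'$ and $\zeta\to\zeta+C\nu'/L$.

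(II) The Zeeman term does not commute with the SOC, so Larmor's theorem does not apply. The idea that a conserved charge supports persistent precession is known from magnon condensates [23], and rigid rotation of the order parameter in the grand-canonical ensemble was noted in Ref. [22]. Result 4 works at fixed charge and assumes no equivalence of ensembles. Results 2 and 3 assume no equilibration at all.

(III) Results 2–4 require a weak field and axial symmetry about it. A planar trap in a uniform in-plane field lacks this symmetry, and we do not claim that its oscillation is undamped. Result 1 covers that geometry by changing the field profile. The $N$-body bounds require finite-range forces and are informative when $\nu\ll N\Delta$.

In summary, the angular momentum junction admits exact transfer at any speed when the field follows the spin texture. In a weak uniform field along a symmetry axis, its oscillation persists for all times, including after thermalization. Together, the two protocols give the planar trap a Ramsey interferometer with leakage-free beam splitters and a mean-field fringe contrast that stays close to one for any hold time.

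---

[1] B. D. Josephson, Phys. Lett. **1**, 251 (1962).

[2] A. Smerzi, S. Fantoni, S. Giovanazzi, and S. R. Shenoy, Phys. Rev. Lett. **79**, 4950 (1997).

[3] M. Albiez *et al.*, Phys. Rev. Lett. **95**, 010402 (2005); S. Levy *et al.*, Nature **449**, 579 (2007).

[4] T. Zibold *et al.*, Phys. Rev. Lett. **105**, 204101 (2010).

[5] J. Hou *et al.*, Phys. Rev. Lett. **120**, 120401 (2018); A. Mukhopadhyay *et al.*, arXiv:2404.13151.

[6] L. Pezzè *et al.*, Rev. Mod. Phys. **90**, 035005 (2018).

[7] I. Zapata, F. Sols, and A. J. Leggett, Phys. Rev. A **57**, R28 (1998); J. Polo *et al.*, Phys. Rev. Lett. **121**, 090404 (2018).

[8] W.-F. Zhuang, Y.-X. Huang, G.-C. Guo, and M. Gong, arXiv:1901.11449.

[9] H. Sakaguchi and B. A. Malomed, arXiv:1710.03664.

[10] D. Bambusi and A. Sacchetti, arXiv:math-ph/0608010. Their leakage bound also rests on conservation laws, namely those of norm and energy.

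[11] D. Bambusi and A. Sacchetti, Commun. Math. Phys. **275**, 1 (2007).

[12] B. M. Anderson, G. Juzeliūnas, V. M. Galitski, and I. B. Spielman, Phys. Rev. Lett. **108**, 235301 (2012).

[13] Y. Li, X. Zhou, and C. Wu, arXiv:1205.2162.

[14] C. Wu, I. Mondragon-Shem, and X.-F. Zhou, Chin. Phys. Lett. **28**, 097102 (2011).

[15] M. Demirplak and S. A. Rice, J. Phys. Chem. A **107**, 9937 (2003); M. V. Berry, J. Phys. A **42**, 365303 (2009).

[16] T. Čadež, J. H. Jefferson, and A. Ramšak, arXiv:1312.7254.

[17] Minimize the zero-field mean-field energy over one-body density matrices. This functional is convex, so averaging gives a minimizer invariant under rotations and time reversal. It is supported in the lowest level of $H_0+V$, where $V$ is its own mean-field potential. If that level is twofold with $j=\pm1/2$, it is the required self-consistent doublet. The potential $V$ is bounded in $L^\infty$ for smooth $w$ and in $L^2$ for contact forces, and it tends to zero with the interaction. This settles the case of weak $w$. For $\alpha\to0$ at fixed $w$, pass to a weakly convergent subsequence of potentials. The energy space embeds compactly in $L^2\cap L^4$, so the low eigenvalues converge to those of a spin-independent Schrödinger operator. Its ground orbital is unique and radial, so the lowest level is twofold with $j=\pm1/2$ for small $\alpha$. Finally, $H_0\ge\mathbf p^2/4+\omega^2\mathbf r^2/2-\alpha^2\ge\omega(|j|-1/2)/\sqrt2-\alpha^2$. Together with $\Delta>0$, this gives $\Gamma>0$.

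[18] R. Seiringer, Commun. Math. Phys. **306**, 565 (2011); P. Grech and R. Seiringer, *ibid.* **322**, 559 (2013).

[19] P. Pickl, Lett. Math. Phys. **97**, 151 (2011).

[20] Let $\mathcal F(T)$ be the free energy of $\mathcal K$ in sector $m$. A trial state inside the doublet gives $\mathcal F(T)\le\nu/2$. Equation (22) gives $\mathcal K\ge\mathcal A/4-4Nh^2s^2/\Delta$. The excited occupations fix $N_\pm$ once $N$ and $m$ are given, so $\mathcal F(2T)\ge-4Nh^2s^2/\Delta-2T\ln\Xi$. Here $\Xi=\prod_\kappa(1-e^{-A_\kappa/8T})^{-1}$, with the product over the positive eigenvalues of $A$. The Gibbs variational principle gives $\langle\mathcal K\rangle_m\le2\mathcal F(T)-\mathcal F(2T)$. We may therefore take $K=\nu/N+4h^2s^2/\Delta+(2T/N)\ln\Xi$. In $d$ dimensions, at fixed $\alpha$ and $w$, comparison with the oscillator in note [17] gives $\ln\Xi=O((T/\omega)^d)$ for $T\ge\omega$.

[21] P. Horsch and W. von der Linden, Z. Phys. B **72**, 181 (1988); T. Koma and H. Tasaki, J. Stat. Phys. **76**, 745 (1994); H. Tasaki and H. Watanabe, arXiv:2105.10692.

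[22] H. Watanabe and M. Oshikawa, Phys. Rev. Lett. **114**, 251603 (2015).

[23] G. E. Volovik, arXiv:1309.1845.
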